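\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\M{\mathbf{M}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Oc{\mathcal{O}}
\def\Pc{\mathcal{P}}
\def\Rc{\mathcal{R}}
\def\Vc{\mathcal{V}}
\def\om{\omega}
\def\eps{\varepsilon}
\def\Leb{\operatorname{Leb}}
\def\tr{\operatorname{tr}}

\title{Optimal transportation under nonconvex\\ controlled stochastic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

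\begin{abstract}
We study the semimartingale transportation problem of Tan and Touzi when the cost and the set of admissible characteristics are not convex. We prove that the Kantorovich duality requires no convexity at invertible diffusion matrices. For Markovian costs which are lower semicontinuous and superlinear, the same is true of the existence of an optimal semimartingale. For uniformly continuous costs, duality requires no convexity at the zero matrix either, so that in dimension one it requires none at all. Convexity at each of the remaining ranks $1,\dots,d-1$ cannot be omitted. The duality results extend to path-dependent costs under a continuity and growth condition.

The proofs rest on an exact purification theorem: a relaxed control can be made strict wherever the diffusion is nondegenerate, without changing the joint law of time, state and control.
\end{abstract}

\section{Introduction}

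The Monge--Kantorovich problem asks for the cheapest coupling of two probability measures $\mu_0$ and $\mu_1$ on $\R^d$. It is a linear program, and its duality theory needs no convexity of the cost. Mikami and Thieullen \cite{MT} replaced couplings by Brownian motions with a controlled drift. Tan and Touzi \cite{TT} allowed the diffusion to be controlled as well, and considered
\[
V(\mu_0,\mu_1)=\inf\E\int_0^1L(t,X,\alpha_t,\beta_t)\,dt,\qquad dX_t=\beta_t\,dt+\alpha_t^{1/2}dW_t .
\]
Here $X_0\sim\mu_0$, $X_1\sim\mu_1$, and $(\alpha,\beta)$ is adapted to the filtration of $X$ and takes values in a set $U$. Their main result \cite[Theorem 3.6]{TT} is a Kantorovich duality, together with the existence of a minimizer. It assumes that $U$ is closed and convex, and that $L$ is continuous, uniformly continuous in time, convex in $(\alpha,\beta)$ and coercive of order $p>1$.

This theorem was extended to processes with jumps by Liu and Neufeld \cite{LN}, and to path-dependent constraints by Guo and Loeper \cite{GL}. A particular noncoercive cost is treated in \cite{HL+}. Mikami \cite{Mi} removed the uniform continuity when the diffusion coefficient is given. The most general version that we know is due to Hou and Liu \cite{HoL}, who build on Backhoff-Veraguas and Pammer \cite{BP}. They need only a measurable, lower semicontinuous, convex and superlinear cost on a closed convex set. All these duality theorems assume convexity. Nonconvex costs in dimension one appear in \cite[Section 3]{Mi}, where the question is the Markov property of minimizers.

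Our purpose is to remove convexity. In control problems without a terminal constraint, one does this by approximating relaxed controls with rapidly switching ones; see El Karoui, Nguyen and Jeanblanc \cite{ENJ}. Such an approximation changes the terminal law, whereas a transportation plan must reach $\mu_1$ exactly. A simple instance comes from finance. Suppose that the call prices of some maturity are produced by a martingale with volatility in $[\underline\sigma,\overline\sigma]$. Are they produced exactly by a martingale whose volatility takes only the two values $\underline\sigma$ and $\overline\sigma$? This is the question of duality for $L=0$ and $U=\{\underline\sigma^2,\overline\sigma^2\}\times\{0\}$, and we shall see that the answer is yes.

Our first result, Theorem \ref{main}, shows that the role of convexity depends on the rank of the diffusion matrix. Consider a lower semicontinuous and superlinear Markovian cost. At rank $d$, convexity is needed neither for duality nor for existence. If the cost is uniformly continuous in time and space, duality does not need it at rank $0$ either. At each of the ranks $1,\dots,d-1$, omitting it can create a duality gap, even for a quadratic cost on a compact convex set. The duality statements also hold for path-dependent costs, under a continuity and growth condition.

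Our second result, Theorem \ref{purif}, is the source of the first. It replaces a relaxed control by one which is strict wherever the diffusion is nondegenerate, is adapted to the filtration of the state, and has the same occupation measure. The coefficients are only assumed to be integrable. This gives a way of inverting the Markovian projection (Corollary \ref{inverse}), a problem studied for specific stochastic volatility models by Jourdain and Zhou \cite{JZ} and by Lacker, Shkolnikov and Zhang \cite{LSZ}.

The proof has two parts. We first show that extremal occupation measures use no randomization where the diffusion is nondegenerate. Results of this type are classical when only the drift is controlled; see Borkar \cite{Bo}. For a controlled diffusion matrix, the extremality criterion of Douglas \cite{Do} leads to an estimate of second derivatives in measure. It is in the spirit of Evans \cite{Ev} and Lin \cite{Li}, but no ellipticity bounds are available. We prove it by sliding paraboloids, as in Savin \cite{Sa} and Wang \cite{Wa}, after adding a potential which keeps the contact points away from the bad coefficients. In the second part we extract from the past trajectory the randomness needed to mix extremal measures. This uses a concatenation with partial loss of memory, as in Brunick and Shreve \cite{BS}, and the Baire category method for differential inclusions \cite{Ce,BrP}.

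Section \ref{s2} formulates the problem. Section \ref{s3} states the two results and deduces the first from the second. Sections \ref{s4} and \ref{s5} contain the two parts of the proof of Theorem \ref{purif}, and Section \ref{s6} contains the counterexamples. The main results quoted from the literature are stated in the Appendix.

\medskip\noindent\textbf{Notation.}
We write $\M(Y)$ for the Borel probability measures on $Y$, with the weak topology, and $\mu(f)=\int f\,d\mu$. Let $S_d$ be the cone of positive semidefinite $d\times d$ matrices and $E:=S_d\times\R^d$. Points of $E$ are written $u=(a,b)$, and $\bar\kappa$ is the barycenter of $\kappa\in\M(E)$. All finite-dimensional norms are Euclidean, and $a:a'=\tr(aa')$. With $D$ the derivative in $x$, we set
\[
A^u\psi:=\partial_t\psi+b\cdot D\psi+\tfrac12\,a:D^2\psi .
\]

\section{The semimartingale transportation problem}\label{s2}

Let $\Omega:=C([0,1],\R^d)$, with uniform norm $\|\cdot\|$, canonical process $X$ and canonical filtration $(\Fc_t)$. The path $\om$ stopped at $t$ is denoted by $\om^t$. Let $\Pc$ be the set of $\P\in\M(\Omega)$ under which
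\[
X_t=X_0+\int_0^t\beta_s\,ds+M_t,\qquad\langle M\rangle_t=\int_0^t\alpha_s\,ds,
\]
for a continuous local martingale $M$ and a progressive $E$-valued process $\nu=\nu^\P=(\alpha,\beta)$. We call $\nu$ the characteristics of $X$. As in \cite{TT}, they refer to the canonical filtration, so the control cannot depend on an unobserved randomization. The subsets $\Pc(\mu_0)$ and $\Pc(\mu_0,\mu_1)$ are obtained by prescribing the law of $X_0$, and the laws of $X_0$ and $X_1$.

The cost is a Borel function $L:[0,1]\times\Omega\times E\to[0,\infty]$ with $L(t,\om,u)=L(t,\om^t,u)$. A constraint $\nu\in U$ is imposed by setting $L=\infty$ outside $U$. We call $L$ \emph{Markovian} if it depends only on $(t,\om_t,u)$. The transportation problem is
\begin{equation}\label{primal}
V(\mu_0,\mu_1):=\inf_{\P\in\Pc(\mu_0,\mu_1)}J(\P),\qquad J(\P):=\E^\P\int_0^1L(t,X,\nu_t)\,dt,
\end{equation}
where $\inf\emptyset=\infty$. Its dual is
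\begin{equation}\label{dual}
\Vc(\mu_0,\mu_1):=\sup_{\lambda_1\in C_b(\R^d)}\{\mu_0(\lambda_0)-\mu_1(\lambda_1)\},\qquad
\lambda_0(x):=\inf_{\P\in\Pc(\delta_x)}\{J(\P)+\E^\P\lambda_1(X_1)\}.
\end{equation}

\section{The duality theorem}\label{s3}

\subsection{The main duality result}

The first assumption is in force throughout this section.

\begin{Assumption}\label{A1}
For each $t$, the function $L(t,\cdot,\cdot)$ is lower semicontinuous. Moreover, $\inf_{t,\om}L(t,\om,u)/|u|\to\infty$ as $|u|\to\infty$.
\end{Assumption}

The second restricts the dependence on the past. Every Markovian cost satisfies it, with $p=1$.

\begin{Assumption}\label{A2}
For all $(t,x,u)$, the map $\om\mapsto L(t,\om,u)$ is continuous on $\{\om_t=x\}$. There are $C>0$ and $p\ge1$ such that $|u|^p\le C(1+L(t,\om,u))$ and
\[
L(t,\om,u)\le C\bigl(1+L(t,\om',u)+\|\om-\om'\|^p\bigr)\qquad\text{whenever }\om_t=\om'_t .
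\]
\end{Assumption}

The third follows from Assumptions 3.2 and 3.7 of \cite{TT}.

\begin{Assumption}\label{A3}
For every $\eps>0$ there is $\eta>0$ such that, for all $u$,
\[
1+L(s,\om,u)\le(1+\eps)\bigl(1+L(t,\tilde\om,u)\bigr)\qquad\text{whenever }|s-t|+\|\om^s-\tilde\om^t\|\le\eta .
\]
\end{Assumption}

We say that $L$ is \emph{convex at rank $k$} if
\begin{equation}\label{jensen}
L(t,\om,\bar\kappa)\le\int L(t,\om,u)\,\kappa(du)
\end{equation}
for all $(t,\om)$ and all $\kappa\in\M(E)$ having a barycenter whose matrix component has rank $k$. Convexity at all ranks is ordinary convexity in $u$.

\begin{Theorem}\label{main}
Let Assumption \ref{A1} and one of the following conditions hold:
\begin{itemize}
\item[\rm(a)] $L$ is convex in $u$;
\item[\rm(b)] Assumption \ref{A2} holds, and $L$ is convex at the ranks $0\le k\le d-1$;
\item[\rm(c)] Assumptions \ref{A2} and \ref{A3} hold, and $L$ is convex at the ranks $1\le k\le d-1$.
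\end{itemize}
Then $\lambda_0$ is lower semicontinuous for every $\lambda_1\in C_b(\R^d)$, and
\[
V(\mu_0,\mu_1)=\Vc(\mu_0,\mu_1)\qquad\text{for all }\mu_0,\mu_1\in\M(\R^d).
\]
The supremum in \eqref{dual} may be restricted to $C_c^\infty(\R^d)$. When finite, the infimum in \eqref{primal} is attained in case {\rm(a)}, and also in case {\rm(b)} if $L$ is Markovian.
\end{Theorem}

Case (a) is essentially the result of Hou and Liu \cite{HoL} for continuous semimartingales. We include it because it comes with the proof. Cases (b) and (c) are the new ones.

\begin{Remark}
If $\int a\xi\,\kappa(du)=0$ for some $\xi\ne0$, then $a\xi=0$ for $\kappa$-a.e.\ $u$. The convexity in (b) therefore says that $L$ is convex on each face $\{(a,b):a\xi=0\}$. Let $L=\infty$ outside $U$. In the following situations the convexity requirement is automatic, whatever the shape of $U$ and $L$.
\begin{itemize}
\item[(i)] In case (b), when all matrices in $U$ are invertible, or when $d=1$ and $U\subset\R_+\times\{0\}$.
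\item[(ii)] In case (c), when each matrix in $U$ is zero or invertible. This covers isotropic diffusions in every dimension, and every $U$ when $d=1$.
\end{itemize}
\end{Remark}

\subsection{An enlarged space}\label{enl}

A \emph{plan} consists of $\P\in\Pc$ and an $\M(E)$-valued Borel function $\kappa_t=\kappa(t,X^t)$ such that
\[
\E^\P\int_0^1\!\!\int|u|\,\kappa_t(du)\,dt<\infty,\qquad\bar\kappa_t=\nu_t\quad dt\otimes\P\text{-a.e.}
\]
We identify it with the probability measure $\Lambda$ on $\overline\Omega:=[0,1]\times\Omega\times E$ given by
\[
\Lambda(f):=\E^\P\int_0^1\!\!\int f(t,X^t,u)\,\kappa_t(du)\,dt .
\]
This measure determines $\P$, and determines $\kappa$ almost everywhere. The \emph{occupation measure} $\Pi_\Lambda$ is the law of $(t,\om_t,u)$ under $\Lambda$. By continuity of the paths, it determines the law of $X_t$ for every $t$. Plans on other compact time intervals are defined in the same way.

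The set $\Rc$ of plans is given the topology of weak convergence of the pair $(\P,\Lambda)$. We define $\Rc(\mu_0)$ and $\Rc(\mu_0,\mu_1)$ by prescribing marginals, and we put $J(\Lambda):=\Lambda(L)$.

Since $A^u$ is affine in $u$, disintegration and the usual martingale problem give a linear description of $\Rc$. A pair $(\P,\Lambda)$ comes from a plan if and only if $\Lambda(|u|)<\infty$, the $(t,\om)$-marginal of $\Lambda$ is the law of $(t,X^t)$ under $dt\otimes\P$, and
\begin{equation}\label{mp}
\E^\P\bigl[G(X^s)(\varphi(X_t)-\varphi(X_s))\bigr]=\int\1_{(s,t]}(r)\,G(\om^s)\,A^u\varphi(\om_r)\,\Lambda(dr,d\om,du)
\end{equation}
for all $s<t$, $G\in C_b(\Omega)$ and $\varphi\in C_c^\infty(\R^d)$. Countably many of these identities suffice. Hence $\Rc$ is Borel, and it is stable under conditioning on $X_0$ and under mixtures for which $|u|$ remains integrable.

The description also justifies the following construction. On any filtered space, let $Y$ be a continuous semimartingale with characteristics $\bar q_t$, where $q$ is a measurable adapted $\M(E)$-valued process with $\E\int_0^1q_t(|u|)\,dt<\infty$. By It\^o's formula,
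\[
f\mapsto\E\int_0^1\!\!\int f(t,Y^t,u)\,q_t(du)\,dt
\]
is a plan. We call it the plan \emph{induced} by $(Y,q)$. Its kernel satisfies $\kappa(t,Y^t)=\E[q_t\,|\,Y^t]$ a.e. Quadratic variation does not depend on the filtration, so $\bar q_t$ and $\bar\kappa(t,Y^t)$ have the same matrix component a.e.

\subsection{Lower semicontinuity and existence}

\begin{Lemma}\label{compact}
A family of plans with tight initial laws, under which $|u|$ is uniformly integrable, is relatively compact in $\Rc$. The function $J$ is lower semicontinuous on $\Rc$.
\end{Lemma}

\begin{proof}
For stopping times $\sigma\le\tau\le\sigma+h$ and $R>0$, Jensen's inequality gives
\[
\E^\P\int_\sigma^\tau|\nu_t|\,dt\le Rh+\Lambda\bigl((|u|-R)^+\bigr).
\]
This controls the increments of the drift in $L^1$ and those of $M$ in $L^2$. By Aldous' criterion the laws $\P$ are tight, and hence so are the measures $\Lambda$. The linear description passes to the limit, because the integrand in \eqref{mp} is $O(1+|u|)$ and is continuous outside the null set $\{r=s\}\cup\{r=t\}$. The last assertion is Theorem \ref{young}, since all plans have the same time marginal.
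\end{proof}

Define $\widetilde V$ and $\tilde\lambda_0$ as in \eqref{primal} and \eqref{dual}, with $\Rc$ in place of $\Pc$. A law with $J(\P)<\infty$ gives the plan $\kappa_t=\delta_{\nu_t}$, so $\widetilde V\le V$. The next proof is the convex duality argument of \cite{MT,TT}.

\begin{Proposition}\label{reldual}
The infimum $\widetilde V(\mu_0,\mu_1)$ is attained when finite, $\tilde\lambda_0$ is lower semicontinuous, and
\[
\widetilde V(\mu_0,\mu_1)=\sup_{\lambda_1}\{\mu_0(\tilde\lambda_0)-\mu_1(\lambda_1)\},
\]
where $\lambda_1$ ranges over either $C_b(\R^d)$ or $C_c^\infty(\R^d)$.
\end{Proposition}

\begin{proof}
By superlinearity and Lemma \ref{compact}, the plans with $J\le c$ and initial law in a given compact set form a compact set. This proves the first two assertions, and shows that $\tilde\lambda_0(x)$ is attained when finite. It also shows that the convex function $\widetilde V(\mu_0,\cdot)$ has weakly compact sublevel sets.

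Extend this function by $\infty$ to the finite signed measures. Its sublevel sets are compact, hence closed, for the Hausdorff topology induced by either class of test functions. By the Fenchel--Moreau theorem,
\[
\widetilde V(\mu_0,\mu_1)=\sup_{\lambda_1}\Bigl\{\inf_{\Lambda\in\Rc(\mu_0)}\bigl[J(\Lambda)+\E^\P\lambda_1(X_1)\bigr]-\mu_1(\lambda_1)\Bigr\}.
\]
This also holds when $\widetilde V(\mu_0,\cdot)\equiv\infty$. Conditioning on $X_0$ shows that the infimum is at least $\mu_0(\tilde\lambda_0)$. If $\mu_0(\tilde\lambda_0)<\infty$, select minimizers for $\tilde\lambda_0(x)$ by Theorem \ref{select} and integrate them against $\mu_0$. This gives equality.
\end{proof}

\subsection{Pure plans}

A plan is \emph{pure} if $\kappa_t$ is a Dirac mass $dt\otimes\P$-a.e.\ on $\{\det\alpha_t>0\}$. Let $\Kc(\Lambda)$ be the set of plans having the same occupation measure and the same law of $(X_0,X_1)$ as $\Lambda$. It is compact by Lemma \ref{compact}. The following theorem does not involve the cost. It is proved in Sections \ref{s4} and \ref{s5}.

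\begin{Theorem}\label{purif}
For every plan $\Lambda$, the pure plans form a dense $G_\delta$ subset of $\Kc(\Lambda)$.
\end{Theorem}

We measure randomization as follows. For $\kappa$ with barycenter $(\bar a,\bar b)$, let
\[
e_0(\kappa):=\inf_{v\in E}\int|u-v|\,\kappa(du),\qquad
e(\kappa):=\min\Bigl\{1,\ e_0(\kappa),\ \min_{|\xi|=1}\xi\cdot\bar a\xi\Bigr\},
\]
and set
\[
\Dc_0(\Lambda):=\E^\P\int_0^1e_0(\kappa_t)\,dt,\qquad\Dc(\Lambda):=\E^\P\int_0^1e(\kappa_t)\,dt .
\]
Then $\Dc(\Lambda)=0$ exactly when $\Lambda$ is pure, and $\Dc_0(\Lambda)=0$ exactly when $\kappa_t=\delta_{\nu_t}$ a.e. Both functionals are Borel on $\Rc$, since disintegrations can be chosen jointly measurable in $\Lambda$.

\begin{Lemma}\label{usc}
$\Dc$ and $\Dc_0$ are upper semicontinuous on every family of plans under which $|u|$ is uniformly integrable.
\end{Lemma}

\begin{proof}
Both $e$ and $e_0$ have the form $\inf_{j\ge1}\kappa(f_j)$, with $f_j\ge0$ continuous and of at most linear growth. Consider the functionals
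\[
\Lambda\mapsto\int\sum_{j\le N}w_j(t,\om)f_j(u)\,d\Lambda,
\]
where $N\ge1$ and $w$ is a continuous map into the unit simplex of $\R^N$. They are continuous on the family, and they dominate $\Dc$, respectively $\Dc_0$. For fixed $\Lambda$ and $N$, Lusin's and Tietze's theorems let us approximate in measure the Borel weights which select a minimizing index. So the infimum over $w$ is $\E^\P\int_0^1\min_{j\le N}\kappa_t(f_j)\,dt$. Letting $N\to\infty$ exhibits $\Dc$ and $\Dc_0$ as infima of continuous functions.
\end{proof}

\begin{Lemma}\label{Jcont}
If Assumption \ref{A2} holds and $J(\Lambda)<\infty$, then $J$ is finite and continuous on $\Kc(\Lambda)$. If $L$ is Markovian, $J$ is constant there.
\end{Lemma}

\begin{proof}
The second statement is clear. On $\Kc(\Lambda)$ the law of $(t,\om_t,u)$ is fixed. Apply Theorem \ref{young} to
\[
f((t,x,u),\om):=L(t,\om-\om_t+x,u)\wedge N
\]
and to $N-f$. It follows that $\Lambda'\mapsto\Lambda'(L\wedge N)$ is continuous on $\Kc(\Lambda)$. It remains to show that $L$ is uniformly integrable.

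The law of $u$ is fixed and has a finite $p$th moment. By Jensen's inequality and the de la Vall\'ee Poussin criterion, $\int_0^1|\beta_t|^pdt$ is uniformly integrable over $\Kc(\Lambda)$. The Burkholder--Davis--Gundy inequality bounds $\E\|M\|^{2p}$ by a multiple of $\Lambda(|u|^p)$. Hence $\|\om-\om_0\|^p$ is uniformly integrable.

Let $\ell(t,x,u)$ be the value of $L$ at the constant path $x$. By Assumption \ref{A2}, each of $L(t,\om,u)$ and $\ell(t,\om_t,u)$ is at most $C$ times the other, plus $C(1+2^p\|\om-\om_0\|^p)$. One inequality gives $\ell\in L^1(\Pi_\Lambda)$, and the other then gives the uniform integrability of $L$.
\end{proof}

\subsection{Proof of the duality result in cases (a) and (b)}

In all three cases it suffices to prove that $V\le\widetilde V$ for all marginals. Indeed,
\[
\lambda_0(x)=\inf_\mu\{V(\delta_x,\mu)+\mu(\lambda_1)\},
\]
and the same formula relates $\tilde\lambda_0$ to $\widetilde V$. Thus $V=\widetilde V$ implies $\lambda_0=\tilde\lambda_0$, and Proposition \ref{reldual} applies.

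Suppose that $\widetilde V(\mu_0,\mu_1)<\infty$, and let $\Lambda$ be a minimizer. In case (a), $J(\P)\le J(\Lambda)$ by \eqref{jensen}, so $\P$ is optimal for $V$. In case (b), Theorem \ref{purif} gives pure plans $\Lambda_n\to\Lambda$ in $\Kc(\Lambda)$. Their kernels are Dirac masses where $\alpha$ is invertible, and \eqref{jensen} applies elsewhere. Therefore
\[
V(\mu_0,\mu_1)\le J(\P_n)\le J(\Lambda_n)\longrightarrow J(\Lambda)=\widetilde V(\mu_0,\mu_1)
\]
by Lemma \ref{Jcont}. If $L$ is Markovian, then $J(\Lambda_n)=J(\Lambda)$, and each $\P_n$ is optimal. \qed

\subsection{Proof of the duality result in case (c)}

On $\{\alpha=0\}$ we use a different device. We postpone the motion without diffusion to the end of a short time block. By then its total effect is known, and it can be reproduced without randomization.

\begin{Lemma}\label{postpone}
Let Assumption \ref{A3} hold. Let $\Lambda\in\Rc(\mu_0,\mu_1)$ be such that $\kappa_t=\delta_{\nu_t}$ a.e.\ on $\{\alpha_t\ne0\}$. There are $\Lambda_\eta\in\Rc(\mu_0,\mu_1)$ such that, as $\eta\to0$,
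\[
\Lambda_\eta\to\Lambda,\qquad\limsup J(\Lambda_\eta)\le J(\Lambda),\qquad\Dc_0(\Lambda_\eta)\to0 .
\]
\end{Lemma}

\begin{proof}
(1) Work in the usual augmentation under $\P$. Put $\tau_0:=0$ and
\[
\tau_{k+1}:=1\wedge\inf\Bigl\{t>\tau_k:\ t-\tau_k+|X_t-X_{\tau_k}|+\int_{\tau_k}^t\kappa_s(|u|)\,ds\ge\eta\Bigr\}.
\]
Almost surely $\tau_k=1$ for large $k$. Let
\[
C_s:=\int_0^s\1_{\{\alpha_r\ne0\}}dr,\qquad\sigma_k:=\tau_k+C_{\tau_{k+1}}-C_{\tau_k}.
\]
Define $H_s:=\tau_k+C_s-C_{\tau_k}$ on $[\tau_k,\tau_{k+1})$ and $H_1:=1$. This process is adapted, nondecreasing and right-continuous. So $\gamma_t:=1\wedge\inf\{s:H_s>t\}$ is a right-continuous family of stopping times, with $\gamma_t\ge t$. The map $\gamma$ sends Lebesgue measure on $[\tau_k,\sigma_k)$ to $dC$ on $[\tau_k,\tau_{k+1}]$, and it equals $\tau_{k+1}$ on $[\sigma_k,\tau_{k+1})$.

We define a control $u'=(a',b')$. On $[\tau_k,\sigma_k)$, let $u'_t:=\nu_{\gamma_t}$. The measure
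\[
m_k:=\int_{\tau_k}^{\tau_{k+1}}\1_{\{\alpha_s=0\}}\kappa_s\,ds
\]
is $\Fc_{\tau_{k+1}}$-measurable, is carried by $\{0\}\times\R^d$, and has mass $\tau_{k+1}-\sigma_k$. On $[\sigma_k,\tau_{k+1})$, let $u'$ be a map sending Lebesgue measure to $m_k$, chosen measurably in $(\sigma_k,m_k)$. Then $u'$ is adapted to $(\Fc_{\gamma_t})$, and
\begin{equation}\label{block}
\int_{\tau_k}^{\tau_{k+1}}\delta_{u'_t}\,dt=\int_{\tau_k}^{\tau_{k+1}}\kappa_s\,ds .
\end{equation}

The square integrable martingale $M$ is constant on the intervals where $C$ is constant. These include the intervals over which $\gamma$ jumps, and the intervals $[\tau_k,\gamma_{\tau_k}]$. Hence $M_{\gamma_t}$ is a continuous $(\Fc_{\gamma_t})$-martingale with quadratic variation $\int_0^ta'_s\,ds$, and it equals $M_{\tau_k}$ at $t=\tau_k$. The process
\[
Y_t:=X_0+\int_0^tb'_s\,ds+M_{\gamma_t}
\]
has characteristics $u'$. By \eqref{block}, $Y_{\tau_k}=X_{\tau_k}$ for all $k$, so $Y_1=X_1$. Let $\Lambda_\eta$ be the plan induced by $(Y,\delta_{u'})$.

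(2) On the $k$th block, $|X-X_{\tau_k}|\le\eta$, $|M-M_{\tau_k}|\le2\eta$ and $|Y-X_{\tau_k}|\le3\eta$. Thus
\begin{equation}\label{close}
|t-s|+\|Y^t-X^s\|\le5\eta\qquad\text{for $s,t$ in the same block.}
\end{equation}
By \eqref{block}, $\Lambda_\eta$ and $\Lambda$ can be coupled so that $u$ is unchanged and $(t,\om)$ moves by at most $5\eta$. With Assumption \ref{A3}, this proves the first two assertions.

(3) The union of the intervals $[\sigma_k,\tau_{k+1})$ coincides a.e.\ with $\{a'_t=0\}$. This set can be read from $(t,Y^t)$ through the quadratic variation. On it, $b'_t$ is a.e.\ the left derivative of $Y$, so $u'_t$ is a function of $(t,Y^t)$ and contributes nothing to $\Dc_0(\Lambda_\eta)$. For any bounded Lipschitz map $g:[0,1]\times\Omega\to E$, \eqref{close} therefore gives
\[
\Dc_0(\Lambda_\eta)\le\E\int_0^1\1_{\{a'_t\ne0\}}|u'_t-g(t,Y^t)|\,dt
\le\E^\P\int_0^1|\nu_s-g(s,X^s)|\,ds+5\eta\operatorname{Lip}(g).
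\]
Let $\eta\to0$, and then let $g$ approach $\nu$ in $L^1$.
\end{proof}

We now prove case (c). Fix a finite $c>\widetilde V(\mu_0,\mu_1)$. For a plan $\Lambda$, let $T\Lambda$ be obtained by replacing $\kappa_t$ with $\delta_{\nu_t}$ on $\{\alpha_t\ne0\}$. This operation preserves $\P$ and does not increase $\Dc_0$. It moves $u$ by at most $2\Dc_0(\Lambda)$ in the mean, since $\int|u-\bar\kappa|\,d\kappa\le2e_0(\kappa)$. On a pure plan it acts only at the ranks $1,\dots,d-1$, and so does not increase $J$. By Theorem \ref{purif} and Lemma \ref{Jcont}, the set
\[
\Oc:=\{\Lambda\in\Rc(\mu_0,\mu_1):\ J(\Lambda)<c,\ T\Lambda=\Lambda\}
\]
is therefore nonempty. Its closure $\overline\Oc$ is compact, and $J\le c$ on $\overline\Oc$.

Let $\Lambda\in\Oc$, and take $\Lambda_\eta$ from Lemma \ref{postpone}. For small $\eta$, Theorem \ref{purif} and Lemmas \ref{usc} and \ref{Jcont} provide pure plans $\Lambda'_\eta\in\Kc(\Lambda_\eta)$ with
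\[
J(\Lambda'_\eta)<c,\qquad\Lambda'_\eta\to\Lambda,\qquad\Dc_0(\Lambda'_\eta)\to0 .
\]
Then $T\Lambda'_\eta\in\Oc$, $T\Lambda'_\eta\to\Lambda$ and $\Dc_0(T\Lambda'_\eta)\to0$. So each set $\{\Dc_0<1/n\}$ is dense in $\overline\Oc$, and it is open there by Lemma \ref{usc}. By Baire's theorem, some plan in $\overline\Oc$ has $\Dc_0=0$. Its law $\P$ belongs to $\Pc(\mu_0,\mu_1)$ and satisfies $J(\P)\le c$. Hence $V\le\widetilde V$. \qed

\section{Characterization of the extremal flows}\label{s4}

Let $S=(T_1,T_2)\times\R^d$, with points $z=(t,x)$. A \emph{solution} on $S$ is a triple $(\rho,a,b)$, where $\rho$ is a finite nonnegative measure on $S$, the map $(a,b):S\to E$ is $\rho$-integrable, and
\[
\int A\psi\,d\rho=0\quad\text{for all }\psi\in C_c^\infty(S),\qquad A\psi(z):=A^{(a(z),b(z))}\psi(z).
\]
A \emph{flow} is a finite nonnegative measure $\Pi$ on $S\times E$ with $\Pi(|u|)<\infty$ and $\int A^u\psi\,d\Pi=0$ for all such $\psi$. If $\Pi=\rho(dz)q_z(du)$, this means that $\rho$ and $(\bar a,\bar b)(z):=\bar q_z$ form a solution.

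Testing with $g(t)\zeta(x/R)$, for a cutoff function $\zeta$, and letting $R\to\infty$ shows that the time marginal of a flow is a multiple of Lebesgue measure. The flow is \emph{normalized} if the multiple is one. A nonzero flow $\Pi$ is \emph{extremal} if, whenever it is the sum of two flows, both are multiples of $\Pi$.

\begin{Theorem}\label{extreme}
If $\Pi=\rho(dz)q_z(du)$ is an extremal flow, then $q_z$ is a Dirac mass for $\rho$-a.e.\ $z$ such that $\det\bar a(z)>0$.
\end{Theorem}

\subsection{An estimate of second derivatives}

\begin{Lemma}\label{abp}
There is $\eps>0$, depending only on $d$, with the following property. Let $(\rho,a,b)$ be a solution on a strip $S\supset Q:=(-3,3)^{1+d}$, and let $\psi\in C_c^\infty(S)$. If
\begin{equation}\label{small}
|\rho-\Leb|(Q)+\int_Q\bigl(|a-I|+|b|\bigr)\,d\rho+\int_S|A\psi|\,d\rho<\eps,
\end{equation}
then $\Leb\{z\in Q:|D\psi|+|D^2\psi|\le d+2\}\ge1/2$.
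\end{Lemma}

\begin{proof}
Put $Q':=[-2,2]^{1+d}$ and $K:=2d+2$. Fix $\delta\in(0,1)$ such that $R_\delta:=[-\delta,1+\delta]^{1+d}$ has volume at most $3/2$.

(1) \emph{Smoothing.} Take a closed strip $S'\subset S$ whose interior contains $Q'$ and the support of $\psi$. Let $k_\eta$ be a standard mollifier on $\R^{1+d}$, and define
\[
\rho_\eta:=k_\eta*\rho+\eta,\qquad\rho_\eta a_\eta:=k_\eta*(a\rho)+\eta I,\qquad\rho_\eta b_\eta:=k_\eta*(b\rho).
\]
These functions are smooth and bounded with all their derivatives, and $a_\eta$ is uniformly elliptic. For small $\eta$ they solve the Fokker--Planck equation classically on $S'$. Let $A_\eta$ be the corresponding operator. The derivatives of $\psi$ are Lipschitz, so
\[
\bigl\|\rho_\eta A_\eta\psi-k_\eta*((A\psi)\rho)\bigr\|_{L^1}=O(\eta).
\]
Thus, for small $\eta$, \eqref{small} holds for the smoothed solution, with $Q'$ and $S'$ in place of $Q$ and $S$. The conclusion concerns only $\psi$, so we fix such an $\eta$ and drop it from the notation.

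(2) \emph{Two supersolutions.} Let $g:=|a-I|+|b|$. Choose a smooth function $h$, compactly supported in the interior of $S'$, such that
\[
h\ge|A\psi|+Kg\1_{Q'},\qquad\int h\rho<K\eps .
\]
Let $w$ be the bounded solution of $Aw=-h$ on $S'$ which vanishes at the terminal time. It is smooth and has Gaussian decay in $x$. The maximum principle gives $w\ge|\psi|$. Integration by parts gives $\frac{d}{dt}\int w\rho\,dx=-\int h\rho\,dx$, so $\int w\rho\,dx\le K\eps$ at every time. Hence both functions $v=v_\pm:=w\pm\psi$ satisfy
\begin{equation}\label{super}
v\ge0\ \text{ on }S',\qquad Av\le-Kg\ \text{ on }Q',\qquad\int_{Q'}v\rho\le8K\eps .
\end{equation}
Since $\Leb(Q'\cap\{\rho<1/2\})\le2\eps$, we obtain
\begin{equation}\label{level}
\Leb\bigl(Q'\cap\{v>\delta^2/8\}\bigr)\le2\eps+128K\delta^{-2}\eps .
\end{equation}
We choose $\eps$ so that the right-hand side is less than the volume of a cylinder of duration $\delta^2/2$ and radius $\delta/2$.

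(3) \emph{Contact points.} Put $p:=1+2\partial_tv$ and $N:=I+D^2v$, and define
\[
\Gamma:=\{z\in R_\delta:\ |Dv|\le1,\ p\ge0,\ N\ge0\},\qquad\Phi(t,x):=\bigl(t+2v+|Dv|^2,\ x+Dv\bigr).
\]
We claim that $\Phi(\Gamma)\supset[0,1]^{1+d}$. Given $(s,y)$ in this cube, let
\[
P(t,x):=\tfrac12\bigl(s-t-|x-y|^2\bigr).
\]
We have $P>\delta^2/8$ on the cylinder $\{\delta^2/2<s-t<\delta^2,\ |x-y|<\delta/2\}$. By \eqref{level}, the closed set $\{t\ge s-\delta^2,\ v\le P\}$ is nonempty. Since $v\ge0$, it is contained in $\{|x-y|^2\le s-t\le\delta^2\}\subset R_\delta$.

Take a point $(t,x)$ of this set with maximal $t$. Then $v>P$ at all later times. Hence $v(t,\cdot)\ge P(t,\cdot)$, with equality at $x$. At $(t,x)$ we therefore have $Dv=y-x$, $N\ge0$ and $p\ge0$. So $(t,x)\in\Gamma$ and $\Phi(t,x)=(s,y)$, which proves the claim.

(4) \emph{The Jacobian.} Subtracting $2\partial_iv$ times the $i$th spatial row from the first row, for each $i$, shows that the Jacobian determinant of $\Phi$ is $p\det N$. Moreover,
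\[
2Av=p-1+a:N-\tr a+2b\cdot Dv .
\]
On $\Gamma$, \eqref{super} thus gives
\[
0\le p+a:N\le d+1+(\sqrt d+2-2K)g\le(d+1)(1-2g).
\]
In particular, $g\le1/2$ on $\Gamma$. Since $a\ge(1-g)I$, we have $(1-g)(p+\tr N)\le p+a:N$. It follows that $p+\tr N\le d+1$ on $\Gamma$. The inequality of arithmetic and geometric means gives $0\le p\det N\le1$ there. By the area formula and step (3), $\Leb(\Gamma)\ge1$.

The two sets $\Gamma_\pm$ lie in $R_\delta$, so their intersection has volume at least $1/2$. On this intersection $|Dv_\pm|\le1$ and $|N_\pm|\le\tr N_\pm\le d+1$. Since $\psi=(v_+-v_-)/2$, the lemma follows.
\end{proof}

\begin{Proposition}\label{closable}
Let $(\rho,a,b)$ be a solution on $S$, and let $\psi_n\in C_c^\infty(S)$ satisfy $A\psi_n\to0$ in $L^1(\rho)$. Then
\[
\liminf_{n\to\infty}\bigl(|D\psi_n|+|D^2\psi_n|\bigr)=0\qquad\rho\text{-a.e.\ on }\{\det a>0\}.
\]
\end{Proposition}

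\begin{proof}
Suppose not. Then there is a Borel set $G\subset\{\det a>0\}$, with $\rho(G)>0$, on which $|D\psi_n|+|D^2\psi_n|$ is bounded below by a fixed positive constant for all large $n$. Multiply $\psi_n$ by constants which tend slowly to infinity. We may then assume that $|D\psi_n|+|D^2\psi_n|\to\infty$ uniformly on $G$, while still $A\psi_n\to0$ in $L^1(\rho)$.

Write $\rho=f\,dz+\rho^s$, with $\rho^s$ singular. By Theorem \ref{bkr}, $G\cap\{f>0\}$ has positive Lebesgue measure. The differentiation theorem holds for parabolic cylinders, which are the balls of a metric for which Lebesgue measure is doubling. So we can choose $z_0=(t_0,x_0)\in G\cap\{f>0\}$ which is a Lebesgue point of $f$, $fa$, $fb$ and $\1_G$, and at which $(1+|a|+|b|)\rho^s$ has density zero.

Let $\sigma:=a(z_0)^{1/2}$ and $\Psi_r(t,x):=(t_0+r^2t,x_0+r\sigma x)$. Define a solution on $\Psi_r^{-1}(S)$ by
\[
\rho_r(B):=\frac{\rho(\Psi_r(B))}{f(z_0)r^{d+2}\det\sigma},\qquad
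a_r:=\sigma^{-1}(a\circ\Psi_r)\sigma^{-1},\qquad b_r:=r\sigma^{-1}b\circ\Psi_r .
\]
Its operator satisfies $A_r(\psi\circ\Psi_r)=r^2(A\psi)\circ\Psi_r$. As $r\to0$, the first two terms of \eqref{small} tend to zero for this solution, and so does $\Leb(Q\setminus\Psi_r^{-1}(G))$.

Fix a small $r$. For all large $n$, Lemma \ref{abp} applies to $\psi_n\circ\Psi_r$. It gives a point of $\Psi_r^{-1}(G)$ at which the first two spatial derivatives of $\psi_n\circ\Psi_r$ are bounded by $d+2$. This contradicts the uniform divergence on $G$.
\end{proof}

\subsection{Decomposition into pure plans}

\begin{proof}[Proof of Theorem \ref{extreme}]
Suppose that $|f|\le1$ and $\int fA^u\psi\,d\Pi=0$ for all $\psi\in C_c^\infty(S)$. Then $(1\pm f)\Pi/2$ are flows with sum $\Pi$, so $f$ is constant $\Pi$-a.e. By the Hahn--Banach theorem, every function of mean zero in $L^1(\Pi)$ is a limit of functions $A^u\psi_n$.

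Apply this to a coordinate $\phi(z,u)$ of $u-\bar q_z$. Let $A$ be the operator with coefficients $(\bar a,\bar b)$. Integration against $q_z$ shows that $A\psi_n\to0$ in $L^1(\rho)$. Hence, along a subsequence,
\[
\tfrac12(a-\bar a(z)):D^2\psi_n(z)+(b-\bar b(z))\cdot D\psi_n(z)\longrightarrow\phi(z,u)\qquad\Pi\text{-a.e.}
\]
Proposition \ref{closable}, applied to this subsequence, shows that $\phi=0$ $\Pi$-a.e.\ on $\{\det\bar a>0\}$. This holds for every coordinate, so $q_z$ is a Dirac mass there.
\end{proof}

\begin{Proposition}\label{decomp}
For every normalized flow $\Pi$ there are pure plans $\Lambda^{\Pi,\theta}$ on $[T_1,T_2]$, indexed by $\theta\in[0,1]$, such that
\[
\Pi=\int_0^1\Pi_{\Lambda^{\Pi,\theta}}\,d\theta .
\]
They can be chosen universally measurable in $(\Pi,\theta)$.
\end{Proposition}

\begin{proof}
Choose a continuous $\Theta(x,u)\ge1$ with $\Pi(\Theta)<\infty$ and $\Theta/(1+|u|)\to\infty$ as $|x|+|u|\to\infty$. The flows $\Pi'$ with $\Pi'(\Theta)\le1$ form a convex, compact and metrizable set for the weak topology. A nonzero extreme point $\Pi'$ of this set satisfies $\Pi'(\Theta)=1$. If it is a sum $\Pi_1+\Pi_2$ of nonzero flows, then it is a convex combination of the flows $\Pi_i/\Pi_i(\Theta)$. So $\Pi'$ is an extremal flow. Apply Choquet's theorem \cite{Ph} to $\Pi/\Pi(\Theta)$, discard the zero flow and normalize the other components. This represents $\Pi$ as an average of normalized extremal flows.

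Let $\rho(dz)q_z(du)$ be such a flow. Theorem \ref{superpos} gives a law with marginals $\rho$ and characteristics $\bar q_{(t,X_t)}$. With $\kappa_t:=q_{(t,X_t)}$, we obtain a plan whose occupation measure is the given flow. It is pure by Theorem \ref{extreme}.

Select these plans by Theorem \ref{select}. We obtain a probability measure $m$ on the Borel set of pure plans such that $\Pi=\int\Pi_\Lambda\,m(d\Lambda)$. The map $m\mapsto\int\Pi_\Lambda\,m(d\Lambda)$ is Borel, so a second use of Theorem \ref{select} makes $m$ universally measurable in $\Pi$. Finally, represent $m$ as the image of Lebesgue measure on $[0,1]$, measurably in $m$.
\end{proof}

\section{Approximation by pure plans}\label{s5}

Proposition \ref{decomp} does not yet prove Theorem \ref{purif}. The index $\theta$ need not be observable from the trajectory, and then the induced plan need not be pure. We shall use the decomposition on short intervals, and generate $\theta$ from an earlier position of the process. Throughout this section we fix a plan $\Lambda=(\P,\kappa)$ and put $g_t:=\1_{\{\det\alpha_t>0\}}$.

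\subsection{Choice of a time grid}

Let $n\ge4$ be even. We consider grids with $r_0=0$, $r_n=1$ and $r_j\in(j/n,(j+1)/n)$ for $0<j<n$. For even $j<n$, let
\[
\Sigma_j:=(X_{r_0},X_{r_2},\dots,X_{r_j}).
\]
For even $j$ with $2\le j<n$, let $\chi_j:=0$ if $X_{r_{j-1}}$ is an atom of its conditional law under $\P$ given $\Sigma_j$, and $\chi_j:=1$ otherwise. Put $\chi_0:=0$, and $\chi(t):=\chi_j$ on $[r_j,r_{j+2})$. Each $\chi_j$ is a Borel function of the path up to time $r_j$.

\begin{Lemma}\label{grid}
The grids can be chosen so that $\E^\P\int_0^1(1-\chi(t))g_t\,dt\to0$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
(1) Fix $s<1$. By It\^o's formula, the conditional occupation measure of $(t,X_t,\nu_t)$ on $(s,1)$, given $X^s$, is a.s.\ a flow. Its part carried by invertible matrices lies over the set $\{\det\bar a>0\}$. By Theorem \ref{bkr}, this part has an absolutely continuous $(t,x)$-marginal. So the image of $g_t\,dt\,d\P$ under $(X^s,t,X_t)$, for $t>s$, has a density with respect to $\operatorname{Law}(X^s)\otimes dt\otimes dx$. Disintegrating in $t$, we find that for a.e.\ $t>s$,
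\begin{equation}\label{ac}
\text{the law of $(X^s,X_t)$ on $\{g_t=1\}$ is absolutely continuous w.r.t.\ }\operatorname{Law}(X^s)\otimes dx .
\end{equation}

(2) Let $o_n(r):=\int_0^1\1_{\{|t-r|\le4/n\}}\E^\P|g_t-g_r|\,dt$. Continuity of translations in $L^1$ gives $n\int_0^1o_n(r)\,dr\to0$. Choose $r_1,\dots,r_{n-1}$ successively, so that \eqref{ac} holds for $(s,t)=(r_{j-1},r_j)$ and $o_n(r_j)$ is at most the mean of $o_n$ over $(j/n,(j+1)/n)$. The first condition holds a.e.\ and the second on a set of positive measure, so this is possible. Then $\sum_jo_n(r_j)\to0$.

(3) Let $j$ be even, with $2\le j<n$. The event $\{\chi_j=0\}$ has the form $\{(\Sigma_{j-2},X_{r_{j-1}},X_{r_j})\in B\}$, where $B$ is a Borel set whose sections in the middle variable are countable. By Fubini's theorem, for each $z$ the set
\[
B_z:=\bigl\{y:\ \Leb\{x:(z,y,x)\in B\}>0\bigr\}
\]
is Lebesgue null. By \eqref{ac} for $(r_{j-2},r_{j-1})$, we have $X_{r_{j-1}}\notin B_{\Sigma_{j-2}}$ a.s.\ on $\{g_{r_{j-1}}=1\}$. By \eqref{ac} for $(r_{j-1},r_j)$, it follows that $\chi_j=1$ a.s.\ on $\{g_{r_{j-1}}=g_{r_j}=1\}$. Hence
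\[
(1-\chi_j)g_t\le|g_t-g_{r_{j-1}}|+|g_t-g_{r_j}| .
\]
The expectation in the statement is therefore at most $r_2+\sum_jo_n(r_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{purif}}

We construct $\Lambda_n\in\Kc(\Lambda)$ such that $\Lambda_n\to\Lambda$ and $\Dc(\Lambda_n)\to0$. The construction applies to every element of $\Kc(\Lambda)$. With Lemma \ref{usc}, it shows that each set $\{\Dc<1/m\}$ is open and dense in this compact metrizable space. Baire's theorem then gives the result.

(1) \emph{Local decompositions.} Take the grid of Lemma \ref{grid}. For $j<n$, define
\[
Z_j:=(\Sigma_j,\chi_j)\quad\text{if $j$ is even},\qquad Z_j:=(Z_{j-1},X_{r_j})\quad\text{if $j$ is odd}.
\]
Thus $Z_j$ records $X_{r_j}$, and $Z_{j+1}$ is a function of $(Z_j,X_{r_{j+1}})$. A position at an odd time is forgotten one step later. By It\^o's formula, for a.e.\ $z$,
\[
\Pi_j^z(f):=\E^\P\Bigl[\int_{r_j}^{r_{j+1}}\!\!\int f(t,X_t,u)\,\kappa_t(du)\,dt\Bigm|Z_j=z\Bigr]
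\]
is a normalized flow. Proposition \ref{decomp} decomposes it by pure plans $(\P_j^{z,\theta},\kappa_j^{z,\theta})$ on $[r_j,r_{j+1}]$. After modification on a null set, these are Borel in $(z,\theta)$.

An occupation measure determines all time marginals. So $\int_0^1\P_j^{z,\theta}d\theta$ starts from the position recorded in $z$, and its terminal law is that of $X_{r_{j+1}}$ given $Z_j=z$.

For even $j\ge2$, the conditional law of $X_{r_{j-1}}$ given $Z_j$ is nonatomic on $\{\chi_j=1\}$. Using conditional distribution functions and Borel isomorphisms, we find a Borel map $F_j$ such that, on this event, $F_j(Z_j,X_{r_{j-1}})$ is uniform on $[0,1]^2$ conditionally on $Z_j$.

(2) \emph{Concatenation.} We build a process $Y$ and indices $\theta_j$. Start with $Y_0$ distributed as $X_0$. At each even step $j$, set
\[
(\theta_j,\theta_{j+1}):=F_j\bigl(Z_j(Y),Y_{r_{j-1}}\bigr)\qquad\text{if }\chi_j(Y)=1 .
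\]
If $\chi_j(Y)=0$, take a fresh independent uniform pair. At every step $j$, conditionally on all that has been drawn, draw $Y$ on $[r_j,r_{j+1}]$ from $\P_j^{Z_j(Y),\theta_j}$. On this interval, let $q_t$ be the kernel $\kappa_j^{Z_j(Y),\theta_j}$ evaluated along the new segment.

We claim that $Z_j(Y)$ has the law of $Z_j$ under $\P$, and that $\theta_j$ is uniform and independent of $Z_j(Y)$. For even $j$ we claim the same for the pair $(\theta_j,\theta_{j+1})$. This holds at $j=0$. If it holds at $j$, then by step (1), $(Z_j(Y),Y_{r_{j+1}})$ has the law of $(Z_j,X_{r_{j+1}})$. This identifies the law of $Z_{j+1}(Y)$. For the indices there are two cases.
\begin{itemize}
\item If $j$ is even, the new segment was drawn using only $(Z_j(Y),\theta_j)$. So $\theta_{j+1}$ is independent of $Z_{j+1}(Y)$.
\item If $j$ is odd, $(Z_{j+1}(Y),Y_{r_j})$ has the law of $(Z_{j+1},X_{r_j})$. The claim follows from the choice of $F_{j+1}$.
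\end{itemize}
This completes the induction. In particular, the segments join continuously.

In the filtration generated by $Y$ and the indices already drawn, $Y$ has characteristics $\bar q_t$. Moreover, for every Borel $f\ge0$,
\begin{equation}\label{same}
\E\int_{r_j}^{r_{j+1}}\!\!\int f(Z_j(Y),t,Y_t,u)\,q_t(du)\,dt
=\E^\P\int_{r_j}^{r_{j+1}}\!\!\int f(Z_j,t,X_t,u)\,\kappa_t(du)\,dt .
\end{equation}
Let $\Lambda_n=(\P_n,\kappa^n)$ be the plan induced by $(Y,q)$. By \eqref{same}, it has the same occupation measure as $\Lambda$. Since $Z_{n-1}$ records $X_0$, the last step of the induction shows that $(Y_0,Y_1)$ has the law of $(X_0,X_1)$. Hence $\Lambda_n\in\Kc(\Lambda)$.

(3) \emph{Convergence.} For $t\in[r_j,r_{j+1})$, let $I_n(t,\om)$ be the polygonal path through the positions recorded in $Z_j(\om)$, kept constant after $r_j$. Its distance to $\om^t$ is at most the modulus of continuity of $\om$ at $3/n$. By \eqref{same}, $(t,I_n,u)$ has the same law under $\Lambda_n$ and $\Lambda$. The path laws in $\Kc(\Lambda)$ are tight, so $\Lambda_n\to\Lambda$ weakly. Since $\Kc(\Lambda)$ is compact and $\Lambda$ determines $\P$, we also have $\P_n\to\P$.

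(4) \emph{Purity.} On $\{\chi(t)=1\}$ the current index is a function of $Y^t$, and hence so is $q_t$. There $\kappa^n(t,Y^t)=q_t$, and $e(q_t)=0$ because the local plans are pure. Next, $\kappa^n(t,Y^t)$ and $q_t$ have the same mean matrix. When this matrix is singular, $e(\kappa^n(t,Y^t))=0$. When it is invertible, $q_t$ is a Dirac mass, so $q_t(\det a>0)=1$. Using $e\le1$ and \eqref{same}, we obtain
\begin{align*}
\Dc(\Lambda_n)&\le\E\int_0^1\bigl(1-\chi(t)(Y)\bigr)\,q_t(\det a>0)\,dt\\
&=\E^\P\int_0^1(1-\chi(t))\,\kappa_t(\det a>0)\,dt\ \le\ \E^\P\int_0^1(1-\chi(t))\,g_t\,dt .
\end{align*}
This tends to zero by Lemma \ref{grid}. \qed

\begin{Corollary}\label{inverse}
Let $\Pi$ be a normalized flow on $(0,1)\times\R^d\times E$ carried by $\{\det a>0\}$. There is $\P\in\Pc$ such that $(t,X_t,\nu^\P_t)$ has law $\Pi$ under $dt\otimes\P$.
\end{Corollary}

\begin{proof}
As in the proof of Proposition \ref{decomp}, $\Pi$ is the occupation measure of a plan. By Theorem \ref{purif}, we may take this plan to be pure. Its kernel is carried by invertible matrices, so $\det\alpha_t>0$ a.e. Hence $\kappa_t=\delta_{\nu_t}$ a.e.
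\end{proof}

\section{Examples}\label{s6}

The following examples test the hypotheses of Theorem \ref{main}. They do not characterize all costs for which duality holds. In particular, we do not know whether Assumption \ref{A2} is needed in case (c). We always take $\mu_0=\delta_0$. We use the fact that $\Vc(\delta_0,\cdot)$ is lower semicontinuous and at most $V(\delta_0,\cdot)$, which is immediate from \eqref{dual}.

\subsection{Convexity at the intermediate ranks}

Let $d=2$, and let $U$ be the triangle of pairs
\[
a=\operatorname{diag}(s,0),\qquad b=(0,r),\qquad|r|\le s\le1 .
\]
Set $L:=s^2-r^2$ on $U$. All hypotheses of \cite[Theorem 3.6]{TT} hold except the convexity of $L$, and Assumptions \ref{A1}--\ref{A3} hold too. Let $W$ be a real Brownian motion, $\tau$ its exit time from $(-1,1)$, and $\mu_1$ the law of $(W_{\tau\wedge1},0)$. We claim that
\[
\Vc(\delta_0,\mu_1)=0<\E[\tau\wedge1]=V(\delta_0,\mu_1).
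\]
Take $W_{t\wedge\tau}$ as first coordinate and $r_t=\1_{\{t<\tau\}}\operatorname{sign}\sin(\pi nt)$. The cost is zero, and the second coordinate is bounded by $1/n$. This proves the first equality.

Now let $\P\in\Pc(\delta_0,\mu_1)$ have finite cost, and write $X=(\xi,\zeta)$. The martingale $\xi$ ends in $[-1,1]$. So it stays in this interval, and it is constant after its hitting time $\sigma$ of $\{\pm1\}$. For $\varphi(t,x):=e^{\pi^2t/8}\cos(\pi x/2)$, the choice of $\mu_1$ and It\^o's formula give
\[
0=\E^\P\varphi(1,\xi_1)-1=\frac{\pi^2}{8}\,\E^\P\int_0^1(1-s_t)\varphi(t,\xi_t)\,dt .
\]
Thus $s_t=\1_{\{t<\sigma\}}$ a.e., and $\xi$ is a stopped $(\Fc_t)$-Brownian motion. Since $|r|\le s$ and $\zeta_1=0$, we have $|\zeta_t|\le(\sigma\wedge1-t)^+$. Given $\Fc_t$, the right-hand side is arbitrarily small with positive probability. Hence $\zeta\equiv0$ and $r=0$, so $J(\P)=\E[\tau\wedge1]$. The law of $(W_{\cdot\wedge\tau},0)$ is admissible, and the claim follows.

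For $1\le k\le d-1$, append $k-1$ uncontrolled independent Brownian coordinates and $d-k-1$ constant ones. The same proof applies, and the resulting cost is convex at every rank except $k$. So none of these ranks can be omitted in (b) or (c).

\subsection{Convexity at rank zero}

Let $d=1$ and $U=\{0\}\times\{\pm1\}$. Choose Lipschitz functions $y_n$, $n\ge1$, with $|y_n'|=1$ a.e.\ and $t/(2n+1)\le y_n(t)\le t/(2n)$. Let $F$ be the closed set formed by their graphs and the axis $\{x=0\}$. Put $L=0$ if $u\in U$ and $(t,\om_t)\in F$, and $L=\infty$ otherwise.

Since $V(\delta_0,\delta_{y_n(1)})=0$, we have $\Vc(\delta_0,\delta_0)=0$. On the other hand, a path in $F$ which ends at $0$ vanishes identically, because $\om_t/t$ is continuous on $(0,1]$. Hence $V(\delta_0,\delta_0)=\infty$. So rank $0$ cannot be omitted in (b), and Assumption \ref{A3} cannot be omitted in (c).

With the same $U$ and $L=|\om_t|\wedge1$ on $U$, case (c) applies, and $V(\delta_0,\delta_0)=0$ is not attained. This is the classical example of Bolza.

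\subsection{Dependence on the past}

Let $d=1$, and let $B$ be a Brownian bridge from $0$ to $0$ on $[0,2]$. Choose a compact set $G$ of paths vanishing at $0$ and $2$, of positive probability for $B$, with the following property: for each $w\in G$, the dyadic quadratic variation of $t\mapsto w(2t)$ equals $2t$ at dyadic times. Put
\[
c_n(t):=\int_0^t(2+\operatorname{sign}\sin(2\pi ns))\,ds,\qquad c_\infty(t):=2t .
\]
The paths $t\mapsto w(c_n(t))+t/n$, with $w\in G$ and $1\le n\le\infty$, form a compact set $F\subset\Omega$. Let $L=|b|^{3/2}$ if $a\in\{1,3\}$ and $\om$ agrees on $[0,t]$ with a path of $F$. Let $L=\infty$ otherwise. Then Assumption \ref{A1} holds, and $L$ is convex at rank $0$.

The drift $-B_s/(2-s)$ of the bridge belongs to $L^{3/2}$ in time and probability. Conditioning on $G$ is a change of measure with bounded density, and it adds a drift in $L^2$ by Girsanov's theorem under finite entropy \cite{Le}. Using the processes $B(c_n(t))+t/n$ under the conditioned law, we get $\sup_nV(\delta_0,\delta_{1/n})<\infty$. Hence $\Vc(\delta_0,\delta_0)<\infty$.

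A law of finite cost is carried by $F$. If $X_1=0$, only the paths with $n=\infty$ are available, and they force $\alpha=2$. Thus $V(\delta_0,\delta_0)=\infty$. So Assumption \ref{A2} cannot be omitted in (b).

\subsection{Linear growth}

Superlinear growth cannot be weakened to linear growth, even in case (a). Let $d=1$, $U=[1,\infty)\times\{0\}$ and $L=a$ on $U$. Let $\mu_1$ be the law of $W_\tau$, where $\tau:=\inf\{t\ge1:|W_t|\ge1\}$. Take a smooth increasing $c_n$ with $c_n(t)=t$ on $[0,1-1/n]$ and $c_n(1-)=\infty$, and an independent Brownian motion $W'$. The martingale $W_{\tau\wedge c_n(t)}+W'_{(t-1+1/n)^+}$ is admissible and has cost $\E\tau+1/n$. Hence $\Vc(\delta_0,\mu_1)\le\E\tau<\infty$.

Suppose that $\P\in\Pc(\delta_0,\mu_1)$ has finite cost, and let $\sigma\le1$ be the time at which $\langle X\rangle$ reaches $1$. Then $X_\sigma$ is standard normal. Let $f\in C^2$ vanish on $[-1,1]$, with $f''$ bounded, and positive outside this interval. We have $\E f(X_1)=\E f(X_\sigma)$. Since $\alpha\ge1$, It\^o's formula forces $\sigma=1$ a.s.\ on $\{|X_\sigma|>1\}$.

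As $\mu_1$ is not normal, $X$ is not a Brownian motion. So $\{t<\langle X\rangle_t<1\}$ has positive probability for some $t$. On this event $\sigma<1$, while $X_\sigma$ is a nondegenerate Gaussian variable conditionally on $\Fc_t$. This is a contradiction, and therefore $V(\delta_0,\mu_1)=\infty$.

\appendix
\section{Appendix}

The first quoted result is the superposition principle of Trevisan \cite{Tr}.

\begin{Theorem}\label{superpos}
Let $(\rho,a,b)$ be a solution on $(T_1,T_2)\times\R^d$, in the sense of Section \ref{s4}, whose time marginal is Lebesgue measure. Then $\rho=dt\,\rho_t(dx)$ for a weakly continuous family $(\rho_t)_{t\in[T_1,T_2]}$ in $\M(\R^d)$. There is a law on $C([T_1,T_2],\R^d)$ under which $X$ has characteristics $(a,b)(t,X_t)$ and $X_t\sim\rho_t$ for all $t$.
\end{Theorem}

The second is due to Bogachev, Krylov and R\"ockner \cite{BKR}; see also \cite[Section 6.3]{BKRS}.

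\begin{Theorem}\label{bkr}
For every solution $(\rho,a,b)$, the measure $(\det a)^{1/(d+1)}\rho$ is absolutely continuous with respect to Lebesgue measure on $\R^{1+d}$.
\end{Theorem}

The third is the lower semicontinuity theorem for Young measures; see Valadier \cite{Va}.

\begin{Theorem}\label{young}
Let $T$ and $Y$ be Polish spaces. Let $m_n\to m$ in $\M(T\times Y)$, where all these measures have the same marginal on $T$. If $f:T\times Y\to[0,\infty]$ is Borel and lower semicontinuous in its second variable, then $m(f)\le\liminf m_n(f)$.
\end{Theorem}

The last is the Jankov--von Neumann selection theorem; see \cite[Chapter 7]{BeS}.

\begin{Theorem}\label{select}
A Borel map between Borel subsets of Polish spaces has a universally measurable right inverse on its range.
\end{Theorem}

We have also used two standard facts about kernels on Borel spaces; see Kallenberg \cite[Chapter 1]{Ka}. Disintegrations can be chosen jointly measurable in a parameter, and a probability kernel is the image of Lebesgue measure on $[0,1]$ under a jointly measurable map.

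\end{document}
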